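\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\title[The Hahn-Banach theorem in a fixed space]{In which spaces is the Hahn-Banach theorem\\ as incomputable as possible?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[2]{\{\,{#1}\mid{#2}\,\}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Can}{{2^\N}}
\newcommand{\Bai}{{\N^\N}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cred}{\leqslant_c}
\newcommand{\ncred}{\nleqslant_c}
\newcommand{\ceq}{\cong_c}
\newcommand{\tred}{\leqslant_t}
\newcommand{\ntred}{\nleqslant_t}
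\newcommand{\teq}{\cong_t}
\newcommand{\Sep}{\mathbf{Sep}}
\newcommand{\HB}{\mathbf{HB}}
\newcommand{\Div}{\mathbf{Div}}
\newcommand{\XC}{\mathbf{XC}}
\newcommand{\LLPO}{\mathbf{LLPO}}

\begin{document}

\begin{abstract}
Gherardi and Marcone proved that the separable Hahn-Banach Theorem,
with the space as part of the input, has the Weihrauch degree of Weak
K\"onig's Lemma. Brattka and Sorg showed that the single space
$\ell^1$ attains this degree. We prove that a separable Banach space
attains it, relative to some oracle, if and only if its dual unit
sphere contains an infinite-dimensional convex set. Convex sets of each
finite dimension are detected in the same way by weaker problems. No
oracle is needed for $c_0$, $C[0,1]$ and $L^1[0,1]$, but in general the
oracle cannot be removed. We also show that every infinite-dimensional
computable Banach space has an almost isometric computable renorming in
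which the full degree is attained by the functionals on one fixed plane.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how the geometry of a Banach space governs the
difficulty of extending the linear functionals defined on its
subspaces. Our setting is computable analysis (see \cite{Wei00} and
\cite{BGP21}), where an existence theorem is treated as a multi-valued
function sending each instance to the set of its solutions. Such
functions are compared by computable (or Weihrauch) reducibility
$\cred$, and by topological reducibility $\tred$, which is computable
reducibility relative to some oracle. For a separable Banach space $X$
we consider the multi-valued function $\HB_X$. Its instances are the
linear functionals of norm $1$ on closed subspaces of $X$, and its
solutions are their extensions to $X$ of norm $1$.

Metakides and Nerode (\cite{MN82}) showed that computable instances
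have computable solutions when $X$ is computable and
finite-dimensional. With Shore (\cite{MNS85}) they showed that this can
fail in infinite dimension. Brattka (\cite{Bra08}) gave a uniform upper
bound and proved that unique extensions can be computed. Gherardi and
Marcone (\cite{GM09}) then found the exact degree of the function $\HB$
which receives also the space as an input. They proved $\HB \ceq \Sep$,
where $\Sep$ is the problem of separating two disjoint enumerated sets
and is equivalent to Weak K\"onig's Lemma. Their reduction builds a new
space for each instance of $\Sep$. Recently Brattka and Sorg
(\cite{BS26}) proved $\HB_{\ell^1} \ceq \Sep$, even when subspaces are
given by their distance functions. At the opposite extreme, $\HB_X$ is
computable when $X$ is computable and $X^*$ is strictly convex, because
by the Taylor-Foguel Theorem (\cite{Tay39,Fog58}) extensions are then
unique. How the complexity depends on the space in general is one of
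the questions raised in \cite{Bra18}.

Our main result identifies all the spaces in which the theorem has its
full strength. For every separable $X$,
\[
\HB_X \teq \Sep \iff
\begin{array}{l}
\text{the unit sphere of $X^*$ contains}\\
\text{an infinite-dimensional convex set.}
\end{array}
\]
For every other computable $X$, each name of an instance computes a
solution. The equivalence is the last of a scale. Let $\Div^k$ be the
problem of solving, in $[0,1]$, $k$ independent equations $bt=a$ with
$0 \leq a \leq b$; thus $\Div^\infty \ceq \Sep$. We prove in Theorem
\ref{main} that, for $1 \leq k \leq \infty$, we have $\Div^k \tred
\HB_X$ exactly when the dual sphere contains a convex set of dimension
at least $k$. The reduction is computable when the space is computable
and the convex set is generated by a computable sequence. This gives
$\HB_X \ceq \Sep$ for $c_0$, $C[0,1]$ and $L^1[0,1]$, as well as for
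$\ell^1$. On the other hand no geometric condition characterizes $\HB_X
\ceq \Sep$, since we find two isometric computable Banach spaces of
which only one has this property (Theorem \ref{twin}).

We also obtain exact computable degrees. Let $\XC_k$ be the problem of
choosing a point in a closed convex subset of $[0,1]^k$. Every
computable Banach space of dimension at least $k+2$ has computable
renormings $X$, arbitrarily close to the given norm, with $\HB_X \ceq
\XC_k$ (Theorem \ref{renorm}). When $k=\infty$ this strengthens the
lower bounds of \cite{GM09} and \cite{BS26} in two further ways: the
space can be almost isometric to any prescribed infinite-dimensional
computable Banach space, Hilbert space included, and the subspace can be
a fixed plane. When $1 \leq k<\infty$ the dimension $k+2$ cannot be
lowered (Theorem \ref{finite}).

Some ingredients have earlier sources. For finite $k$ it is known that
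$k$-dimensional convex subsets of the dual sphere exist exactly when
$k$-dimensional sets of extensions do (see \cite[Theorem 1.2.1]{DP22}).
The problem $\Div$ is the robust division of Pauly (\cite{Pau10}; see
also \cite{KP16}). Convex choice was studied by Le Roux and Pauly
(\cite{LP15}) and by Kihara and Pauly (\cite{KP19}), whose separation
proofs also exploit the limited room for disjoint convex sets in a given
dimension. Lemma \ref{slice} below is essentially due to Le Roux and
Ziegler (\cite{LZ08}), and the treatment of the set of extensions as an
effectively compact set comes from \cite{Bra08} and \cite{GM09}.

\smallskip
Section \ref{sec:ca} recalls what we need from computable analysis, and
Section \ref{sec:div} introduces the problems we use as benchmarks.
Section \ref{sec:bs} deals with dual balls and with the basic properties
of $\HB_X$. The characterization is proved in Section \ref{sec:main},
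and Section \ref{sec:twin} shows that it fails for $\cred$. Section
\ref{sec:xc} contains the results on finite-dimensional spaces and on
renormings.

\subsection{Notation for spaces and convex sets}
All Banach spaces are real, separable and different from $\{0\}$. We
write $B(X^*)$ and $S(X^*)$ for the closed unit ball and the unit sphere
of the dual of $X$. The dimension of a convex set is that of its affine
hull. We let $I=[0,1]$ and $t_+=\max\{t,0\}$. When $k=\infty$, the
symbols $\R^k$ and $I^k$ stand for $\R^\N$ and $I^\N$, the condition
$i<k$ means $i \in \N$, and $k+1=k+2=\infty$.

We will use the following remark more than once. If a finite or
countable sum of convex functions is affine on a segment, then so is
each summand.

\section{Computable analysis}\label{sec:ca}

\subsection{Names and reductions}
Objects are given by names in $\Bai$. For $k \leq \infty$, a basic open
subset of $\R^k$ restricts finitely many coordinates to (possibly empty)
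open intervals with rational endpoints. A name of a point of $\R^k$
lists all the basic open sets containing it. This representation is
computably equivalent to the Cauchy representation, and it is
continuous. It also has the following property:
\begin{equation}\label{open}
\text{if $x_n \to x$ and $p$ names $x$, there are names $p_n$ of $x_n$
with $p_n \to p$.}
\end{equation}
Indeed, the sets listed in an initial segment of $p$ contain $x_n$ for
all large $n$.

\begin{definition}[Reducibilities]
Let $F$ and $G$ be multi-valued functions between represented spaces. We
write $F \cred G$ if there are partial computable functions $H$ and $K$
with the following property. Whenever $p$ names an instance $x$ of $F$,
$H(p)$ names an instance $y$ of $G$, and $K(p,r)$ names an element of
$F(x)$ for every name $r$ of an element of $G(y)$. We write $F \tred G$
if this holds with $H$ and $K$ continuous. The associated equivalences
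are $\ceq$ and $\teq$.
\end{definition}

Both relations are transitive. A partial function on $\Bai$ is
continuous if and only if it is computable relative to some oracle, so
$F \tred G$ means that $F \cred G$ holds relative to some oracle.

\subsection{Closed and compact sets}
A \emph{negative name} of a closed subset of $\R^k$ lists basic open
sets whose union is its complement. A \emph{compact name} of a compact
subset of $\R^k$ lists all its finite covers by basic open sets. A set
with a computable compact name is \emph{effectively compact}. The
following facts are standard (see \cite{Wei00,BP03}, and \cite[Section
8]{GM09} for products).

\begin{lemma}\label{compact}
A product of a computable sequence of compact intervals is effectively
compact. From a compact name of $Z$ we can uniformly:
\begin{enumerate}[(1)]
\item compute a negative name of $Z$, and a compact name of the
intersection of $Z$ with a closed set given by a negative name;
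\item compute a compact name of the image of $Z$ under a given
continuous map from $Z$ into some $\R^l$;
\item semidecide whether a given continuous real function is everywhere
smaller than a given real on $Z$;
\item compute the element of $Z$, if $Z$ is a singleton.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{slice}
Every compact name of a nonempty finite-dimensional compact convex set
$Z \subseteq \R^\N$ computes an element of $Z$.
\end{lemma}
\begin{proof}
We use induction on the dimension. Singletons are covered by Lemma
\ref{compact}. Otherwise some coordinate is not constant on $Z$, and by
convexity it takes a rational value. Fixing that value gives a nonempty
convex subset of smaller dimension, with a compact name computable from
the given one.
\end{proof}

\section{The multi-valued functions $\Div^k$ and $\XC_k$}\label{sec:div}

\begin{definition}[$\Sep$]
The instances of $\Sep$ are the pairs $p,q \in \Bai$ with disjoint
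ranges. The solutions are the $r \in \Can$ which take value $0$ on
$\ran(p)$ and value $1$ on $\ran(q)$. We call $F$
\emph{$\Sep$-complete} if $F \ceq \Sep$.
\end{definition}

\begin{definition}[$\Div^k$]
For $1 \leq k \leq \infty$, the instances of $\Div^k$ are the families
$(a_i,b_i)_{i<k}$ of pairs of reals with $0 \leq a_i \leq b_i$. The
solutions are the $t \in I^k$ such that $b_it_i=a_i$ for all $i<k$.
\end{definition}

\begin{definition}[$\XC_k$]
For $0 \leq k \leq \infty$, the instances of $\XC_k$ are the nonempty
closed convex sets $C \subseteq I^k$, given by negative names. The
solutions are the points of $C$.
\end{definition}

The problem $\XC_0$ is computable, $\XC_1$ is equivalent to the
Intermediate Value Theorem (\cite{BG11}), and the degrees of the
$\XC_k$ increase strictly with $k$ (\cite{LP15}). For $k=\infty$ we have
the following known fact.

\begin{lemma}\label{infty}
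$\Div^\infty \ceq \XC_\infty \ceq \Sep$.
\end{lemma}
\begin{proof}
The solutions of an instance of $\Div^\infty$ form a convex set of which
we can compute a negative name, so $\Div^\infty \cred \XC_\infty$. By
\cite[Theorem 8.3]{GM09}, selecting a point from a nonempty closed
subset, given by a negative name, of a computable compact set is
reducible to $\Sep$. Hence $\XC_\infty \cred \Sep$.

Given an instance $(p,q)$ of $\Sep$, let $a_n=\sum_{q(m)=n}2^{-m}$ and
$b_n=a_n+\sum_{p(m)=n}2^{-m}$. Any $t \in \Div^\infty((a_n,b_n)_n)$ has
$t_n=0$ for $n \in \ran(p)$ and $t_n=1$ for $n \in \ran(q)$. Comparing
with $1/2$ a rational approximation of $t_n$ within $1/4$, we obtain an
element of $\Sep(p,q)$.
\end{proof}

\section{Dual spaces in computable analysis}\label{sec:bs}

\subsection{The dual ball}
An \emph{effective Banach space} is a Banach space $X$ with a sequence
$e:\N \to X$ whose linear span is dense. The rational linear
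combinations of the $e(n)$ are the \emph{rational points}, and elements
of $X$ are named by fast Cauchy sequences of rational points. The space
is \emph{computable} if the norm is computable on the rational points.
Every effective Banach space is computable relative to some oracle, and
all our arguments about computable spaces relativize.

We identify $g \in X^*$ with $(g(e(n)))_n \in \R^\N$. On each ball of
$X^*$ the product topology is the weak* topology, and evaluation
$(g,x) \mapsto g(x)$ is computable. A sequence of functionals is
computable if it is computable in $\R^\N$ and has a computable sequence
of norm bounds.

The next lemma is an effective Banach-Alaoglu Theorem (compare
\cite{Bra08}). We include the short proof.

\begin{lemma}\label{ball}
If $X$ is a computable Banach space, then $B(X^*)$ is effectively
compact and contains a computable weak* dense sequence.
\end{lemma}
\begin{proof}
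The set $B(X^*)$ consists of the $t \in \prod_n[-\|e(n)\|,\|e(n)\|]$
such that $|\sum \lambda_nt_n| \leq \|\sum \lambda_ne(n)\|$ for all
finite rational sequences $\lambda$. So it is effectively compact.

Its projection on the first $n$ coordinates is a compact convex set with
support function $\lambda \mapsto \|\sum_{i<n}\lambda_ie(i)\|$. The
Euclidean distance of $w \in \R^n$ from this set is therefore
\[
\max_{|\lambda| \leq 1}
\Big(\lambda \cdot w-\Big\|\sum_{i<n}\lambda_ie(i)\Big\|\Big),
\]
which is computable. Hence we can enumerate the basic open sets meeting
$B(X^*)$. Inside each of them we compute a point of $B(X^*)$ by choosing
a sequence of such sets which shrink to a point, each containing the
closure of the next.
\end{proof}

\subsection{The multi-valued function $\HB_X$}
We keep the normalization and the input data of \cite{GM09}, but fix the
space.

\begin{definition}[$\HB_X$]
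Let $X$ be an effective Banach space. An instance of $\HB_X$ is a pair
$(A,f)$, where $A \subseteq X$ is a closed linear subspace, given by a
dense sequence, and $f:A \to \R$ is linear of norm $1$, given by a
realizer. We let
\[
\HB_X(A,f)=\set{g \in B(X^*)}{g \restriction A=f}.
\]
\end{definition}

Solutions are named as points of $\R^\N$. Since they have norm $1$, this
is computably equivalent to naming them by realizers. Notice that
$\HB_X(A,f)$ is a nonempty convex subset of $S(X^*)$.

\begin{lemma}\label{data}
Let $X$ be a computable Banach space and $(A,f)$ an instance of $\HB_X$.
\begin{enumerate}[(1)]
\item From a sequence $(z_n)$ with closed linear span $A$ and from the
sequence $(f(z_n))$ we can uniformly compute a name of $(A,f)$.
\item From a name of $(A,f)$ we can uniformly compute a compact name of
$\HB_X(A,f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The rational combinations of the $z_n$ are dense in $A$, and we know
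$f$ on them. Given $x \in A$ we search for such a combination $z$ with
$\|x-z\|<2^{-m}$. Then $|f(x)-f(z)|<2^{-m}$.

(2) If $(x_n)$ is dense in $A$, the solutions are the $g \in B(X^*)$
with $g(x_n)=f(x_n)$ for all $n$. The failure of these equations is
semidecidable, so Lemmas \ref{ball} and \ref{compact} apply.
\end{proof}

Relativizing (2), we see that in every effective Banach space the set of
solutions is \emph{upper semicontinuous} in the name of the instance: if
it is contained in a weak* open set, the same is true for all
sufficiently close names.

Our upper bounds for $\HB_X$ come from the following observation.

\begin{lemma}\label{inject}
Let $X$ be a computable Banach space and $0 \leq k \leq \infty$. Suppose
that from a name of an instance $(A,f)$ we can uniformly compute vectors
$(y_i)_{i<k}$ such that $g \mapsto (g(y_i))_{i<k}$ is injective on
$\HB_X(A,f)$. Then $\HB_X \cred \XC_k$.
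\end{lemma}
\begin{proof}
After rescaling we have $\|y_i\| \leq 1/2$. Apply $\XC_k$ to the image
of $\HB_X(A,f)$ under $g \mapsto (g(y_i)+1/2)_{i<k}$. The point we
obtain has exactly one preimage in $\HB_X(A,f)$. Both the image and this
preimage can be computed by Lemmas \ref{compact} and \ref{data}.
\end{proof}

Taking $y_i=e(i)$ we recover the bound $\HB_X \cred \Sep$ of \cite{GM09}
for computable $X$. Consequently $\HB_X \tred \Sep$ for every effective
$X$.

\section{The Hahn-Banach Theorem in a fixed space}\label{sec:main}

We can now state our main result.

\begin{theorem}\label{main}
Let $X$ be an effective Banach space and $1 \leq k \leq \infty$. Then
$\Div^k \tred \HB_X$ if and only if $S(X^*)$ contains a convex set of
dimension at least $k$.
\end{theorem}

For $k=\infty$ the condition asks for a single convex set of infinite
dimension. We prove the two directions separately, each in a more
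precise form.

\subsection{From convex sets to reductions}
We need a cube in the dual sphere whose coordinates can be prescribed
independently, together with vectors which witness the norm of all its
points at once.

\begin{definition}[Frames]
A \emph{$k$-frame} in $X$ consists of functionals $g_*$ and
$(h_i)_{i<k}$ and of vectors $(y_i)_{i<k}$ and $(x_m)_{m \in \N}$ such
that, for all $i,j<k$ and $m \in \N$:
\begin{enumerate}[(F1)]
\item $h_i(y_i)=1$, $h_i(y_j)=0$ if $j \neq i$, and $h_i(x_m)=0$;
\item $\|h_i\| \leq 2^{-i-1}$, and $\|g_*+\sum_{l<k}t_lh_l\| \leq 1$ for
all $t \in I^k$;
\item $\|x_m\|<1$ and $g_*(x_m)>1-2^{-m}$.
\end{enumerate}
\end{definition}

Two points need care when $k=\infty$. The common kernel of infinitely
many directions of a convex subset of $S(X^*)$ may be $\{0\}$, so we
choose directions and vectors alternately. Moreover, nonzero solutions
of a homogeneous real linear system of unknown rank cannot be computed
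uniformly, so we keep all our systems of full rank.

\begin{lemma}[Frame Lemma]\label{frame}
Let $X$ be a computable Banach space and $1 \leq k \leq \infty$. Let
$(g_n)_{n<k+1}$ be a computable sequence of affinely independent
functionals whose convex hull is contained in $S(X^*)$. Then $X$ has a
computable $k$-frame.
\end{lemma}
\begin{proof}
Let $\lambda_n=1/(k+1)$ if $k$ is finite and $\lambda_n=2^{-n-1}$
otherwise. The functional $g_*=\sum_n\lambda_ng_n$ is computable. The
functionals $d_n=g_{n+1}-g_0$, for $n<k$, are linearly independent; let
$V$ be their linear span. Each $h \in V$ is in a unique way a finite sum
$\sum c_ng_n$ with $\sum c_n=0$, and computing $h$ will mean computing a
finite list of such coefficients. Put
\[
|h|=\max_n |c_n|/\lambda_n.
\]
This is a norm on $V$, and $\|h\| \leq |h|$. If $|h| \leq 1$, then
$g_*+h$ is in the norm closure of the convex hull of the $g_n$, so that
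$\|g_*+h\|=1$. Thus (F2) holds as soon as $h_i \in V$ and $|h_i| \leq
2^{-i-1}$ for all $i$.

For any $h \in V$ the convex function $t \mapsto \|g_*+th\|$ equals $1$
in a neighborhood of $0$, and hence $\|g_*+h\| \geq 1$. Let $N$ be the
common kernel of finitely many elements of $V$. Every extension of $g_*
\restriction N$ differs from $g_*$ by a linear combination of these
elements. The Hahn-Banach Theorem therefore gives
\begin{equation}\label{normone}
\|g_* \restriction N\|=1.
\end{equation}

Define $D:X \to \R^k$ by $D(x)=(d_n(x))_{n<k}$. This continuous linear
map has rank $k$. Call $z_0,\dots,z_{r-1} \in X$ \emph{free} if their
images under $D$ are linearly independent. This happens exactly when
some $r \times r$ minor of the matrix $(d_n(z_j))$ is nonzero, which is
semidecidable. Given a free family, we can find such a minor and invert
the corresponding submatrix. In this way we compute an element of $V$
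with any prescribed values on the family.

Suppose first that $k$ is finite. Find free rational points
$y_0,\dots,y_{k-1}$ and compute $h_0,\dots,h_{k-1} \in V$ biorthogonal
to them. Multiplying $h_i$ and dividing $y_i$ by a small positive
rational, we obtain $|h_i| \leq 2^{-i-1}$. The map
$P(x)=x-\sum_{i<k}h_i(x)y_i$ is a computable projection onto the common
kernel $N$ of the $h_i$, so it sends the rational points to a dense
subset of $N$. By \eqref{normone}, for each $m$ we can find by search a
rational point $z$ such that $x_m=P(z)$ satisfies (F3).

Now let $k=\infty$. We proceed by stages. Before stage $m$ we have
computed $x_i$, $y_i$ and $h_i \in V$ for $i<m$. They satisfy (F1), (F3)
and $|h_i| \leq 2^{-i-1}$, and the family
$x_0,y_0,\dots,x_{m-1},y_{m-1}$ is free. Let $N=\bigcap_{i<m}\ker h_i$
and $P(x)=x-\sum_{i<m}h_i(x)y_i$. We search for rational points $z,z'$
such that $x_m=P(z)$ satisfies (F3) and
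\[
x_0,y_0,\dots,x_{m-1},y_{m-1},P(z),P(z')
\]
is free. These conditions are semidecidable.

To see that the search succeeds, notice that $D \restriction N$ has
infinite rank, because $N$ has finite codimension. Hence, for each
finite-dimensional subspace $W \subseteq \R^\N$, the set $N \cap
D^{-1}(W)$ is a proper closed subspace of $N$. It follows that the
vectors of $N$ which can be appended to a given free family, keeping it
free, form a dense open subset of $N$. The vectors of $N$ satisfying the
requirement (F3) for $x_m$ form an open subset of $N$, which is nonempty
by \eqref{normone}. Since $P$ maps the rational points to a dense subset
of $N$, we can choose first $z$ and then $z'$.

Compute $h \in V$ which takes value $1$ at $P(z')$ and vanishes on the
other members of the new free family. Choose a rational $\rho>0$ with
$\rho|h|<2^{-m-1}$, and set $h_m=\rho h$ and $y_m=P(z')/\rho$. The
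earlier $h_i$ vanish at $x_m,y_m \in N$, so all the inductive
requirements are preserved.
\end{proof}

\begin{theorem}\label{lower}
Under the hypotheses of Lemma \ref{frame}, $\Div^k \cred \HB_X$.
\end{theorem}
\begin{proof}
Fix a computable $k$-frame. Given an instance $(a_i,b_i)_{i<k}$ of
$\Div^k$, let $A$ be the closed linear span of the vectors $x_m$ and
$b_iy_i$, and prescribe
\[
f(x_m)=g_*(x_m), \qquad f(b_iy_i)=b_ig_*(y_i)+a_i.
\]
If $t$ is any solution of the given instance, then by (F1) the
functional $g_*+\sum t_ih_i$ takes exactly these values. So they define
a linear functional $f$ on $A$, and $\|f\| \leq 1$ by (F2). By (F3),
$\|f\|=1$. Lemma \ref{data} allows us to compute a name of $(A,f)$
without knowing $t$.

From $g \in \HB_X(A,f)$ we compute $s_i=g(y_i)-g_*(y_i)$, which
satisfies $b_is_i=a_i$. If $b_i \neq 0$ then $s_i \in I$, while if
$b_i=0$ every element of $I$ solves the $i$-th equation. Thus
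$(\min\{1,(s_i)_+\})_{i<k}$ is a solution.
\end{proof}

\begin{cor}\label{classical}
$\HB_X$ is $\Sep$-complete when $X$ is $c_0$, $C[0,1]$, $L^1[0,1]$ or
$\ell^1$, with its usual computable structure.
\end{cor}
\begin{proof}
Let $g_n(x)$ be, respectively, $x(n)$, $x(2^{-n})$, $\int_0^{2^{-n}}x$
and $x(0)+x(n+1)$. In each case the sequence is computable and linearly
independent, and all its convex combinations have norm $1$. Apply
Theorem \ref{lower} and Lemma \ref{infty}.
\end{proof}

\begin{remark}
The functionals used in \cite{GM09} attain their norm. In $c_0$ such
functionals are not enough. If $f(x)=\|x\|=1$, every solution is an
element of $\ell^1$ supported on the finite set $\set{n}{|x(n)|=1}$. By
Lemma \ref{slice} each name of the instance then computes a solution.
\end{remark}

\begin{remark}
Let $X$ be the plane with the $\ell^1$ norm. Theorem \ref{lower} gives
$\Div^1 \cred \HB_X$. Explicitly, let $A$ be spanned by $(1,0)$ and
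$(0,b)$, and let $f$ send these vectors to $1$ and $a$. Now $\Div^1$ is
not reducible to the lesser limited principle of omniscience $\LLPO$
(\cite{Pau10}). So the equivalence with $\LLPO$ stated for this space in
\cite{BS26} should be read as concerning one-dimensional subspaces. We
make no use of it.
\end{remark}

\subsection{From reductions to convex sets}\label{sub:limits}
Throughout this subsection $X$ is an effective Banach space, $F$ is
either $\Div^k$ or $\XC_k$, with $1 \leq k \leq \infty$, and $H,K$
witness $F \tred \HB_X$. If $q$ names an instance of $F$, let $C(q)
\subseteq I^k$ be its set of solutions, and let $Z(q) \subseteq S(X^*)$
be the set of solutions of the instance named by $H(q)$. The letters $C$
and $C'$ range over sets of the form $C(q)$. We fix a name $p$ with
$C(p)=I^k$.

We also fix a metric for the weak* topology of $B(X^*)$. The nonempty
compact subsets of $B(X^*)$ form a compact space under the Hausdorff
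metric.

\begin{definition}[Limit sets]
Let $\mcL(C)$ be the collection of all Hausdorff limits $\lim_n Z(q_n)$,
where $q_n \to p$ and $C(q_n)=C$ for all $n$. We write $C
\rightsquigarrow C'$ if every name $q$ with $C(q)=C$ is a limit of names
$q'$ with $C(q')=C'$.
\end{definition}

\begin{lemma}\label{limits}
\begin{enumerate}[(1)]
\item $Z(p) \in \mcL(I^k)$, and every $L \in \mcL(C)$ is a nonempty
convex subset of $Z(p)$.
\item If $C \rightsquigarrow C'$, every $L \in \mcL(C)$ contains some
$L' \in \mcL(C')$.
\item If $C \cap C'=\emptyset$, $L \in \mcL(C)$ and $L' \in \mcL(C')$,
then $L \cap L'=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The constant sequence $p$ proves the first assertion. A Hausdorff
limit of convex subsets of $B(X^*)$ is convex, and $L \subseteq Z(p)$
because $Z$ is upper semicontinuous.

(2) Let $(q_n)$ witness $L \in \mcL(C)$. By $C \rightsquigarrow C'$ and
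upper semicontinuity at $q_n$, there is $q'_n$ such that $C(q'_n)=C'$,
$q'_n$ agrees with $q_n$ in the first $n$ places, and $Z(q'_n)$ lies in
the $2^{-n}$-neighborhood of $Z(q_n)$. Then $q'_n \to p$. The limit $L'$
of any convergent subsequence of $(Z(q'_n))$ is as required.

(3) Let $(q_n)$ witness $L \in \mcL(C)$, let $g \in L$, and let $r$ be
any name of $g$. Since $g \in Z(p)$, $K(p,r)$ names a point $t \in I^k$.
Choose $g_n \in Z(q_n)$ converging to $g$ and, by \eqref{open}, names
$r_n$ of $g_n$ converging to $r$. Each $K(q_n,r_n)$ names a point of the
closed set $C$, and $K(q_n,r_n) \to K(p,r)$. Hence $t \in C$. If $g$
belonged also to $L'$, the same argument with the same $r$ would give $t
\in C'$.
\end{proof}

\begin{definition}[Depth]
Every $C$ has \emph{depth at least $0$}. We say that $C$ has \emph{depth
at least $j+1$} if there are uncountably many pairwise disjoint sets
$C'$ of depth at least $j$ with $C \rightsquigarrow C'$.
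\end{definition}

\begin{lemma}\label{depth}
If $C$ has depth at least $j$, every $L \in \mcL(C)$ has dimension at
least $j$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Let $C$ have depth
at least $j+1$. By Lemma \ref{limits} and the induction hypothesis, $L$
contains uncountably many pairwise disjoint nonempty convex sets of
dimension at least $j$. If $L$ had dimension at most $j$, each of them
would have nonempty interior in the affine hull of $L$. This is
impossible because that hull is separable.
\end{proof}

\begin{theorem}\label{upper}
If $F=\Div^k$, then $Z(p)$ has dimension at least $k$.
\end{theorem}
\begin{proof}
For finite $j \leq k$ and $t \in I^j$, let $C_t$ be the set of points of
$I^k$ which begin with $t$. Let $j<k$ and $s \in I$. An instance whose
set of solutions is $C_t$ has $(a_j,b_j)=(0,0)$. Replacing this pair
with $(s/n,1/n)$ gives instances which converge to it and whose set of
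solutions is $C_{(t,s)}$. By \eqref{open}, $C_t \rightsquigarrow
C_{(t,s)}$. As $s$ varies these sets are pairwise disjoint. Hence $I^k$
has depth at least $j$ for every finite $j \leq k$, and Lemma
\ref{depth} applies to $Z(p) \in \mcL(I^k)$.
\end{proof}

\subsection{The dichotomy}
It remains to put the two halves together.

\begin{proof}[Proof of Theorem \ref{main}]
If $\Div^k \tred \HB_X$, Theorem \ref{upper} provides the convex set.
Conversely, a convex subset of $S(X^*)$ of dimension at least $k$
contains an affinely independent sequence $(g_n)_{n<k+1}$. Apply Theorem
\ref{lower} relative to an oracle which computes this sequence and the
norm of $X$.
\end{proof}

\begin{cor}\label{dichotomy}
For an effective Banach space $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\HB_X \teq \Sep$;
\item $S(X^*)$ contains an infinite-dimensional convex set.
\end{enumerate}
If $X$ is computable, they are also equivalent to:
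\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item some instance of $\HB_X$ has a name which computes no solution.
\end{enumerate}
\end{cor}
\begin{proof}
Since $\HB_X \tred \Sep$ always holds, (i) and (ii) are equivalent by
Theorem \ref{main} and Lemma \ref{infty}. Let $X$ be computable. If (ii)
fails, all sets of solutions are finite-dimensional, and (iii) fails by
Lemmas \ref{data} and \ref{slice}.

Assume (i), and let $\Sep \cred \HB_X$ hold relative to the oracle $w$.
There is a $w$-computable instance of $\Sep$ without $w$-computable
solutions. The reduction maps it to a $w$-computable name of an instance
of $\HB_X$ without $w$-computable solutions. This name witnesses (iii).
\end{proof}

\section{Failure of the characterization for $\cred$}\label{sec:twin}

It is natural to ask whether $\tred$ can be replaced by $\cred$ in
Theorem \ref{main} when $X$ is computable. It cannot, for any $k$, and
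no other isometric invariant would do instead.

\begin{theorem}\label{twin}
There are linearly isometric computable Banach spaces $X$ and $X'$ such
that $\HB_X$ is $\Sep$-complete, while every computable instance of
$\HB_{X'}$ has exactly one solution, which is computable. In particular
$\Div^1 \ncred \HB_{X'}$.
\end{theorem}
\begin{proof}
Fix a computable injection $\nu:\N \to \N$ and a computable $\sigma:\N
\to \{-1,1\}$ such that the two sets $D_\pm=\set{\nu(j)}{\sigma(j)=\pm
1}$ are computably inseparable. Consider the Hilbert space $\R \oplus
\ell^2 \oplus \ell^2$ with its standard basis. We identify it with its
dual and write functionals as triples $(s,u,v)$.

For $r,w,q \geq 0$ let
\[
\mu(r,w,q)=\tfrac12\Big(r+w+\sqrt{(r-w)^2+q^2}\Big).
\]
This function is convex, positively homogeneous and nondecreasing in
each variable, and $\mu(r,w,0)=\max\{r,w\}$. It is strictly increasing
in $w$ if $q>0$ or $r=0$. For a computable $\tau:\N \to \{-1,1\}$ define
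\begin{align*}
q_\tau(s,u) &= \Big(\sum_j 4^{-j}
\big(\tau(j)u_{\nu(j)}-2^{-\nu(j)}s\big)^2\Big)^{1/2},\\
N_\tau(s,u,v) &= \Big(s^2+\|u\|_2^2+
\mu\big(|s|,\|v\|_2,q_\tau(s,u)\big)^2\Big)^{1/2}.
\end{align*}
Since $q_\tau$ is a bounded seminorm, the properties of $\mu$ show that
$N_\tau$ is a norm which dominates the Hilbert norm and is equivalent to
it. Let $X_\tau$ be our space with the norm dual to $N_\tau$. By
reflexivity the norm of $X_\tau^*$ is $N_\tau$.

We check that $X_\tau$ is computable. The norm $N_\tau$ is computable on
finitely supported rational vectors. These are dense, so
$\|x\|=\sup\set{g(x)}{N_\tau(g)<1}$ can be approximated from below.
Using partial sums and the monotonicity of $\mu$, we can semidecide
$N_\tau(g)>1$ from the coordinates of $g$. Hence $B(X_\tau^*)$, which is
contained in the Hilbert ball, is effectively compact. By Lemma
\ref{compact}(3), $\|x\|$ can be approximated from above.

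Let $X=X_{\mathbf 1}$, where $\mathbf 1$ is the constant sequence, and
$X'=X_\sigma$. Changing the sign of $u_n$ for $n \in D_-$ transforms
$N_\sigma$ into $N_{\mathbf 1}$, so the two spaces are isometric.

Let $u^0=(2^{-n})_n$ and $c=\sqrt{3/10}$. If $\|v\|_2 \leq 1$, then
$N_{\mathbf 1}(c,cu^0,cv)^2=c^2(1+\frac43+1)=1$. Letting $v$ run through
the standard basis of $\ell^2$, we get a sequence as in Theorem
\ref{lower} with $k=\infty$. Thus $\HB_X$ is $\Sep$-complete.

Suppose now that a computable instance of $\HB_{X'}$ has distinct
solutions $(s,u,v)$ and $(s',u',v')$. On the segment joining them
$N_\sigma^2$ is constant, so its three convex summands are affine. This
forces $(s,u)=(s',u')$, and then the third summand is constant. The
Hilbert norm is not constant on the segment from $v$ to $v'$. Therefore
$\mu(|s|,w,q_\sigma(s,u))$ is not strictly increasing in $w$, which
gives $s \neq 0$ and $q_\sigma(s,u)=0$.

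We have shown in particular that all solutions share the same $(s,u)$.
By Lemmas \ref{data} and \ref{compact}, $s$ and the sequence $(u_n)$ are
computable. But $q_\sigma(s,u)=0$ says that $2^nu_n/s$ equals $1$ for $n
\in D_+$ and $-1$ for $n \in D_-$. Rational approximations of these
numbers yield a computable separating set, a contradiction.

Hence the solution of a computable instance is unique, and it is
computable by Lemma \ref{compact}(4). Finally, if $\Div^1 \cred
\HB_{X'}$, Theorem \ref{upper} applied to a computable name $p$ of
$(0,0)$ would produce a computable instance with more than one solution.
\end{proof}

\section{The Hahn-Banach Theorem and convex choice}\label{sec:xc}

\subsection{Finite-dimensional spaces}
In dimension $k+1$, Brattka and Sorg bound $\HB_X$ by $k$ successive
applications of $\XC_1$. Choosing one coordinate at a time, $k$ such
applications solve $\XC_k$, while two of them cannot be simulated by any
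$\XC_j$ with $j$ finite (\cite{KP19}). We observe that $\XC_k$ is
already an upper bound, and prove that no space attains it.

\begin{theorem}\label{finite}
Let $X$ be an effective Banach space of dimension $k+1$, where $1 \leq
k<\infty$. Then $\XC_k \ntred \HB_X$. If $X$ is computable, then $\HB_X
\cred \XC_k$.
\end{theorem}
\begin{proof}
For the second assertion fix a basis $z_0,\dots,z_k$ of rational points.
Given $(A,f)$, search for $x \in A$ and $j \leq k$ such that the $j$-th
coordinate of $x$ is nonzero. All solutions agree at $x$, so they are
determined by their values at the $z_i$ with $i \neq j$. Lemma
\ref{inject} applies.

For the first assertion, call \emph{facet} a $k$-dimensional set of the
form $\set{g \in B(X^*)}{g(x)=1}$ with $\|x\|=1$. The set $\HB_X(A,f)$
lies in a translate of the annihilator of $A$. So if it has dimension at
least $k$, then $A$ is a line and $\HB_X(A,f)$ is a facet. Fix a
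Euclidean structure on $X^*$. Distinct facets lie in distinct
hyperplanes and hence meet in a set of $k$-dimensional measure zero.
Since $S(X^*)$ has finite $k$-dimensional measure, for each $\eta>0$
only finitely many facets have measure at least $\eta$.

Suppose that $\XC_k \tred \HB_X$, and use the notation of Subsection
\ref{sub:limits} with $F=\XC_k$. If $C' \subseteq C$, an initial segment
of a negative name of $C$ followed by a negative name of $C'$ is a name
of $C'$. Thus $C \rightsquigarrow C'$. Fixing one coordinate at a time,
we see that every nondegenerate closed cube in $I^k$ has depth at least
$k$. Take two disjoint such cubes $Q$ and $Q'$. By Lemmas \ref{limits}
and \ref{depth}, $Z(p)$ contains disjoint sets $L \in \mcL(Q)$ and $L'
\in \mcL(Q')$, both of dimension at least $k$.

Write $L=\lim Z(q_n)$. Approximating $k+1$ affinely independent points
of $L$, we find $\eta>0$ such that, for all large $n$, $Z(q_n)$ contains
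a $k$-simplex of measure at least $\eta$. These $Z(q_n)$ range over
finitely many facets, so their limit $L$ is a facet. The convex set
$Z(p) \subseteq S(X^*)$ has dimension at most $k$ and contains $L$, so
it lies in the hyperplane spanned by $L$. Therefore $Z(p)=L$, which
contradicts $\emptyset \neq L' \subseteq Z(p) \setminus L$.
\end{proof}

\subsection{Renormings with $\HB_X \ceq \XC_k$}
One more dimension is enough. We use an arc of a circle to index all the
instances of $\XC_k$, and place each of them in the dual sphere above
its index. The rest of the sphere is then made strictly convex. The
following lemma supplies the indexing.

\begin{lemma}\label{universal}
For $0 \leq k \leq \infty$ there is a family $(C_p)_{p \in \Can}$ of
possibly empty closed convex subsets of $I^k$ such that $\set{(p,v)}{v
\in C_p}$ is effectively compact, and such that from a name of an
instance $C$ of $\XC_k$ we can uniformly compute $p$ with $C_p=C$.
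\end{lemma}
\begin{proof}
List effectively all pairs $(\lambda_j,r_j)$, where $\lambda_j$ is a
rational linear form in finitely many coordinates of $\R^k$ and $r_j$ is
rational. Let
\[
C_p=\set{v \in I^k}{\lambda_j(v) \leq r_j \text{ whenever }
p(\langle j,m \rangle)=1 \text{ for some } m}.
\]
The first assertion follows from Lemma \ref{compact}. Given $C$, we can
enumerate the $j$ such that $\lambda_j<r_j$ on $C$. Set $p(\langle j,m
\rangle)=1$ exactly when $j$ is enumerated within $m$ steps. Then $C
\subseteq C_p$. A point of $I^k \setminus C$ is strictly separated from
$C$ by a continuous linear form. This form involves finitely many
coordinates and can be perturbed to a rational one, so the point is not
in $C_p$.
\end{proof}

\begin{theorem}\label{renorm}
Let $0 \leq k \leq \infty$, let $(Y,\|\cdot\|,e)$ be a computable Banach
space of dimension at least $k+2$, and let $\eps>0$ be rational. There
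is a norm $\|\cdot\|'$ on $Y$ with
\[
(1+\eps)^{-1}\|x\| \leq \|x\|' \leq (1+\eps)\|x\|
\]
such that $X=(Y,\|\cdot\|',e)$ is computable and $\HB_X \ceq \XC_k$.
Moreover there is a two-dimensional subspace $A$, with a computable
basis, such that the reduction $\XC_k \cred \HB_X$ uses only functionals
with domain $A$.
\end{theorem}
\begin{proof}
Unprimed norms are those of $Y$ and $Y^*$. Put $\eta=\eps/2$ and let
$(\varphi_m)$ be a computable weak* dense sequence in $B(Y^*)$, given by
Lemma \ref{ball}.

\smallskip
\emph{Coordinates.} Find a rational point $z$, an index $m$ and a
rational $\theta \in (0,1)$ with $\|z\|<(1+\eta)\theta\varphi_m(z)$. Let
$\alpha_0=\theta\varphi_m$ and $a_0=z/\alpha_0(z)$. Then
$\alpha_0(a_0)=1$, $\|\alpha_0\| \leq \theta$ and $\|a_0\|<1+\eta$.

A finite computable biorthogonal system $(w_i,w_i^*)$ with fewer than
$\dim Y$ pairs can be effectively extended. Indeed, the projection
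$P(x)=x-\sum w_i^*(x)w_i$ is nonzero, so we can find a rational point
$z$ and $m$ with $\varphi_m(P(z)) \neq 0$. We then add the vector
$P(z)/\varphi_m(P(z))$ and the functional $\varphi_m \circ P$. In this
way we obtain a computable biorthogonal system with vectors $a_0$,
$a_1$, $(y_i)_{i<k}$ and functionals $\alpha_0$, $\alpha_1$,
$(h_i)_{i<k}$. Rescaling all pairs but the first, and then choosing a
small rational $\gamma \in (0,1)$, we arrange that
\[
\|a_0\|+\|a_1\| \leq 1+\eta, \qquad
\|h_i\| \leq (1-\theta)2^{-i-2}, \qquad
\gamma\|\alpha_1\| \leq (1-\theta)/2.
\]
Let $A$ be the span of $a_0$ and $a_1$. For $g \in Y^*$ put
$\pi(g)=(g(a_0),g(a_1))$, and let $|\pi(g)|$ be its Euclidean norm.

For $p \in \Can$ let $s(p)=\gamma\sum_n 2p(n)3^{-n-1}$ and
\[
u(p)=(u_0(p),u_1(p))=\big(\sqrt{1-s(p)^2},s(p)\big).
\]
The map $u$ is a computable injection into the unit circle, with
$u_0(p)>0$ and $0 \leq u_1(p) \leq \gamma$. With $C_p$ as in Lemma
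\ref{universal}, define
\[
E_p=\Big\{\,u_0(p)\alpha_0+u_1(p)\alpha_1+\sum_{i<k}v_ih_i \Bigm|
v \in C_p\,\Big\}, \qquad E=\bigcup_{p \in \Can}(E_p \cup -E_p).
\]
The set $E$ is nonempty, symmetric and contained in $B(Y^*)$, and it is
effectively compact by Lemma \ref{compact}(2). Let $M \subseteq B(Y^*)$
be its weak* closed convex hull. We claim that
\begin{equation}\label{fibre}
\set{g \in M}{\pi(g)=u(p)}=E_p.
\end{equation}
The inclusion from right to left is clear. Since $\pi(M)$ lies in the
unit disc, of which $u(p)$ is an extreme point, the left-hand side is a
compact face of $M$. Its extreme points are extreme in $M$, so they
belong to $E$ by Milman's Theorem. They therefore belong to $E \cap
\pi^{-1}(u(p))=E_p$. As $E_p$ is compact and convex, the Krein-Milman
Theorem proves \eqref{fibre}.

\smallskip
\emph{The new norm.} By Lemma \ref{compact}(3) there is a computable
enumeration $(z_j)$ of the rational points $z$ with $\max_{g \in
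E}|g(z)|<1$. Compute rationals $c_j>0$ with $c_j\|z_j\|^2 \leq
\eta^22^{-j-1}$, and let
\[
\psi(g)=\sum_j c_j\big((|g(z_j)|-1)_+\big)^2.
\]
The function $\psi$ is even and convex, vanishes on $M$, and satisfies
$\psi(g) \leq \eta^2\|g\|^2$. It is computable, and so weak* continuous,
on each ball of $Y^*$. Furthermore,
\begin{equation}\label{strict}
\text{if $g \notin M$ and $g' \neq g$, then $\psi(g)>0$ and $\psi$ is
not affine on $[g,g']$.}
\end{equation}
Indeed, by the separation theorem the open set of all $z \in Y$ with
$\max_{h \in E}|h(z)|<1<g(z)$ is nonempty. It remains open and nonempty
after we remove the kernel of $g-g'$, and hence it contains some $z_j$
outside that kernel. The $j$-th summand of $\psi$ is positive at $g$ and
strictly convex on an initial part of the segment $[g,g']$.

Now define
\[
\Phi(g)=|\pi(g)|^2+\psi(g)+\eps^{-1}(\|g\|-1)_+, \qquad
B'=\set{g \in Y^*}{\Phi(g) \leq 1}.
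\]
The set $B'$ is convex, symmetric and contained in $(1+\eps)B(Y^*)$. On
the latter ball $\Phi(g)>1$ is semidecidable, because $\|g\|$ can be
approximated from below. So $B'$ is effectively compact. If $\|g\| \leq
1$, then
\[
\Phi(g) \leq \big((1+\eta)^2+\eta^2\big)\|g\|^2 \leq (1+\eps)^2\|g\|^2,
\]
so that $B' \supseteq (1+\eps)^{-1}B(Y^*)$. Therefore $\|x\|'=\max_{g
\in B'}g(x)$ is a norm satisfying the required inequalities, and
$B(X^*)=B'$ by the bipolar theorem. Since $\Phi$ is norm continuous,
$\Phi=1$ on $S(X^*)$.

\smallskip
\emph{Computability of $X$.} By Lemma \ref{compact}(3) we can
approximate $\|x\|'$ from above. To approximate it from below, enumerate
the functionals $t\varphi_m$, with $t$ a positive rational, such that
\[
|\pi(t\varphi_m)|^2+\psi(t\varphi_m)+\eps^{-1}(t-1)_+<1.
\]
They belong to $B'$, and it suffices to show that they are weak* dense
in it. If $\Phi(g)<1$, choose a rational $t>\|g\|$ with
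$|\pi(g)|^2+\psi(g)+\eps^{-1}(t-1)_+<1$. Then $t\varphi_m$ is enumerated
whenever $\varphi_m$ is sufficiently close to $g/t$ in the weak*
topology. Finally, the $g$ with $\Phi(g)<1$ are dense in $B'$, because
$\Phi$ is convex and $\Phi(0)=0$.

\smallskip
\emph{Proof of $\XC_k \cred \HB_X$.} Given an instance $C$, compute $p$
with $C_p=C$, and define $f$ on $A$ by $f(a_0)=u_0(p)$ and
$f(a_1)=u_1(p)$. A functional $g$ extends $f$ exactly when
$\pi(g)=u(p)$. In that case $|\pi(g)|=1$, so $g \in B'$ if and only if
$\psi(g)=0$ and $\|g\| \leq 1$. By \eqref{strict} this means $g \in M$.
By \eqref{fibre}, the extensions of $f$ in $B'$ form the nonempty set
$E_p$. In particular $\|f\|' \leq 1$. The vector $x=u_0(p)a_0+u_1(p)a_1$
satisfies $f(x)=1$ and $\|x\|'=\max_{g \in B'}u(p) \cdot \pi(g) \leq 1$.
Hence $(A,f)$ is an instance of $\HB_X$, and $\HB_X(A,f)=E_p$. From any
$g \in E_p$ we compute the point $(g(y_i))_{i<k}$ of $C$.

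\smallskip
\emph{Proof of $\HB_X \cred \XC_k$.} For $k=\infty$ this holds in every
computable Banach space. Let $k$ be finite, and let $g \neq g'$ be
solutions of the same instance, whose subspace is now arbitrary. The
segment $[g,g']$ lies in $S(X^*)$, so $\Phi$ is constant on it and each
summand of $\Phi$ is affine on it. The first summand gives
$\pi(g)=\pi(g')$, and the second gives $g,g' \in M$ by \eqref{strict}.
Now $M$ is contained in the finite-dimensional span of $\alpha_0$,
$\alpha_1$ and the $h_i$. Thus $g-g'$ is a nonzero linear combination of
the $h_i$, and $g(y_i) \neq g'(y_i)$ for some $i<k$. Lemma \ref{inject}
completes the proof.
\end{proof}

\begin{cor}
Every infinite-dimensional computable Banach space has computable
renormings $X_0$ and $X_1$, arbitrarily close to the given norm, such
that $\HB_{X_0}$ is computable and $\HB_{X_1}$ is $\Sep$-complete. The
latter remains $\Sep$-complete when restricted to the functionals on one
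fixed plane.
\end{cor}
\begin{proof}
Take $k=0$ and $k=\infty$ in Theorem \ref{renorm} and use Lemma
\ref{infty}.
\end{proof}

The plane cannot be replaced by a line. A fixed line carries only two
functionals of norm $1$, so the restricted problem has a continuous
realizer.

\begin{cor}
For $1 \leq k<\infty$, the least dimension of a computable Banach space
$X$ with $\HB_X \ceq \XC_k$ is $k+2$. In particular the degree of the
Intermediate Value Theorem first appears in dimension $3$.
\end{cor}
\begin{proof}
Apply Theorem \ref{renorm} to the Euclidean space $\R^{k+2}$. If $2 \leq
n \leq k+1$, then $\XC_{n-1} \cred \XC_k$, so Theorem \ref{finite}
excludes dimension $n$. In dimension $1$, $\HB_X$ is computable.
\end{proof}

\begin{thebibliography}{MNS85}

\bibitem[Bra08]{Bra08}
V.~Brattka, \emph{Borel complexity and computability of the Hahn-Banach
Theorem}, Arch. Math. Logic \textbf{46} (2008), 547--564.

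\bibitem[Bra18]{Bra18}
V.~Brattka, \emph{The computational content of the Hahn-Banach Theorem:
some known results -- some open questions}, talk at the third CORE
meeting, LMU M\"unchen, January 2018.

\bibitem[BG11]{BG11}
V.~Brattka and G.~Gherardi, \emph{Effective choice and boundedness
principles in computable analysis}, Bull. Symbolic Logic \textbf{17}
(2011), 73--117.

\bibitem[BGP21]{BGP21}
V.~Brattka, G.~Gherardi and A.~Pauly, \emph{Weihrauch complexity in
computable analysis}, in: Handbook of Computability and Complexity in
Analysis, Springer, 2021; arXiv:1707.03202.

\bibitem[BP03]{BP03}
V.~Brattka and G.~Presser, \emph{Computability on subsets of metric
spaces}, Theoret. Comput. Sci. \textbf{305} (2003), 43--76.

\bibitem[BS26]{BS26}
V.~Brattka and C.~Sorg, \emph{Computability of the Hahn-Banach Theorem
revisited}, arXiv:2603.16802, 2026.

\bibitem[DP22]{DP22}
S.~Daptari and T.~Paul, \emph{Uniqueness of Hahn-Banach extensions and
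some of its variants}, arXiv:2202.00947, 2022.

\bibitem[Fog58]{Fog58}
S.~R. Foguel, \emph{On a theorem by A.~E. Taylor}, Proc. Amer. Math.
Soc. \textbf{9} (1958), 325.

\bibitem[GM09]{GM09}
G.~Gherardi and A.~Marcone, \emph{How incomputable is the separable
Hahn-Banach theorem?}, Notre Dame J. Formal Logic \textbf{50} (2009),
393--425; arXiv:0808.1663.

\bibitem[KP16]{KP16}
T.~Kihara and A.~Pauly, \emph{Dividing by zero -- how bad is it,
really?}, MFCS 2016; arXiv:1606.04126.

\bibitem[KP19]{KP19}
T.~Kihara and A.~Pauly, \emph{Convex choice, finite choice and sorting},
arXiv:1905.03190, 2019.

\bibitem[LP15]{LP15}
S.~Le~Roux and A.~Pauly, \emph{Finite choice, convex choice and finding
roots}, Log. Methods Comput. Sci. \textbf{11}(4:6) (2015), 1--30.

\bibitem[LZ08]{LZ08}
S.~Le~Roux and M.~Ziegler, \emph{Singular coverings and non-uniform
notions of closed set computability}, Math. Log. Q. \textbf{54} (2008),
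545--560.

\bibitem[MN82]{MN82}
G.~Metakides and A.~Nerode, \emph{The introduction of non-recursive
methods into mathematics}, in: The L.~E.~J. Brouwer Centenary Symposium,
North-Holland, 1982, 319--335.

\bibitem[MNS85]{MNS85}
G.~Metakides, A.~Nerode and R.~A. Shore, \emph{Recursive limits on the
Hahn-Banach theorem}, Contemp. Math. \textbf{39} (1985), 85--91.

\bibitem[Pau10]{Pau10}
A.~Pauly, \emph{How incomputable is finding Nash equilibria?}, J.
Universal Comput. Sci. \textbf{16} (2010), 2686--2710.

\bibitem[Tay39]{Tay39}
A.~E. Taylor, \emph{The extension of linear functionals}, Duke Math. J.
\textbf{5} (1939), 538--547.

\bibitem[Wei00]{Wei00}
K.~Weihrauch, \emph{Computable Analysis}, Springer, 2000.

\end{thebibliography}

\end{document}
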